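\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bZl}{{\bf Z}_{\ell}}
\newcommand{\bQl}{{\bf Q}_{\ell}}
\newcommand{\bZp}{{\bf Z}_p}
\newcommand{\bQp}{{\bf Q}_p}
\newcommand{\Xb}{{\overline X}}
\newcommand{\Yb}{{\overline Y}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\Fb}{{\overline F}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\begin{document}
\title{On the monodromy filtration of varieties with totally degenerate
reduction: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety with totally degenerate
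reduction over a complete discretely valued field of mixed
characteristic $(0,p)$ with perfect residue field. Raskind and Xarles
proved that for every prime $\ell$, including $p$, the $\ell$-adic
cohomology of $X$ has a monodromy filtration whose graded quotients
are Tate twists of the cohomology of a complex of Chow groups. We give
a simpler proof. For each $\ell$ we bound the graded quotients from
above, and a count of Betti numbers turns the bounds into equalities.
For $\ell=p$ the bound comes from the semi-stable comparison theorem
and a truncation of the de Rham complex. This takes the place of
logarithmic Hodge--Witt cohomology and of the theory of ordinary
representations.
\end{abstract}

{\bf AMS Subject Classification}: 14F20, 14F30 (primary), 14G20
(secondary)

\section*{Introduction}

Let $E={\bf G}_m/q^{\bZ}$ be a Tate curve over a $p$-adic field. Its
torsion points are generated by roots of unity and roots of $q$, and
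this gives an exact sequence of Galois modules
$$0\to\bZl\to H^1(\overline E,\bZl)\to\bZl(-1)\to0,$$
in which the prime $\ell=p$ is no exception. Raskind and Xarles [RX1]
found the same pattern in all the cohomology of any variety $X$ with
totally degenerate reduction. From the Chow groups of the special
fibre they form finitely generated groups $T^i_j$, and for every
$\ell$ they obtain a monodromy filtration $M_\bullet$ with
$$\Gr^M_{-i}H^{i+2j}(\Xb,\bQl)\cong T^i_j\otimes\bQl(-j).$$
Their main result ([RX1], Corollaries 1 and 2 and Theorem 3) is
gathered into a single statement in ([RX2], Theorem 3). We give a
simpler proof of it, including the assertions about integral
cohomology and about monodromy (see Theorem 1 of \S 7).

Like [RX1], we take as given the foundations of semi-stable reduction:
the weight spectral sequences of Rapoport--Zink and Mokrane, the
Hyodo--Kato isomorphism, and Tsuji's comparison theorem, to which the
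statement itself refers. We also keep a theorem of Gabber for the
assertion about almost all $\ell$. The original proof needs a good
deal more. For $\ell=p$ it uses the Hodge--Witt decomposition of an
ordinary variety and its logarithmic part [I], Hyodo's theorem on
$p$-adic vanishing cycles [H], and Perrin-Riou's theory of ordinary
representations [P], and it must then reconcile the filtrations that
these produce. It also uses Nakayama's degeneration theorem [Na],
Deligne's hard Lefschetz theorem, and a theorem of Guill\'en and
Navarro Aznar [GN]. Our proof of Theorem 1 quotes none of these. Only
afterwards, in Corollary 2, do we quote Hyodo's theorem, to check that
our filtration is the vanishing cycles filtration, which is how it is
described in ([RX1], Theorem 3).

The argument runs as follows. In \S 3 we write the Chow complex with
two polynomial variables, and its Lefschetz property for the monodromy
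operator becomes a commutator computation. In \S 4 we see that the
Frobenius eigenspaces in log-crystalline cohomology are the
$T^i_j\otimes\bQp$. Hence the ranks of the $T^i_j$ add up to the Betti
numbers of $X$, and it is enough to bound each graded quotient above
by $T^i_j\otimes\bQl(-j)$. For $\ell\ne p$ the weight spectral
sequence does this at once (\S 5). For $\ell=p$ the key step is in
\S 6: the truncation $\tau_{>j}$ of the de Rham complex modulo powers
of $p$ detects $\Fil^{j+1}$, but kills the classes on which Frobenius
is $p^i$ with $i\le j$. The bound is then read off in \S 7 from the
leading periods of an \'etale class.

Several of the ideas are borrowed. The complexes are those of [BGS],
[Con] and [RX1]. The Laplacian argument of \S 3 is a special case of
the one given, after M. Saito and Deligne, in [GN]; only the
presentation is ours. Ito [It] uses the same positivity for
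$p$-adically uniformized varieties. The argument of \S 4 is a form of
the slope argument of [RX1]. In \S 6, the use of the higher exact
forms on an ordinary variety goes back to Bloch--Kato [BK] and
Illusie--Raynaud [IR], and the invertibility of $1-\varphi/p^i$ in
degrees above $i$ is familiar from syntomic cohomology [Ka1]. The
conclusion of \S 6 is known as a consequence of the theorems of Hyodo,
Tsuji and Perrin-Riou. What we add is its direct proof and the
resulting route to the theorem. The later treatment of $H^2$ by
Gregory and Liedtke [GL] also goes through [I] and [P], and we know of
no proof of the full theorem other than that of [RX1].

\section{Notation and preliminaries}

Throughout, $K$ is a complete discretely valued field of
characteristic zero, with ring of integers $R$, uniformizer $\pi$, and
perfect residue field $F$ of characteristic $p>0$. Put
$G=Gal(\Kb/K)$. A bar denotes base change to $\Kb$ or to $\Fb$. We
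write $K_0=W(F)[1/p]$, $W=W(\Fb)$ and $L=W[1/p]$. If $\sigma$ is the
Frobenius of $L$, then $L(-j)$ denotes $L$ with the operator
$\varphi=p^j\sigma$.

Let $X$ be a smooth projective geometrically connected variety over
$K$, with a proper strictly semi-stable model $\cX$ over $R$. We order
the irreducible components $Y_s$ of the special fibre $Y$. For
$m\ge1$, let $Y^{(m)}$ be the disjoint union of the smooth varieties
$Y_J=\bigcap_{s\in J}Y_s$ with $|J|=m$. By comparison with singular
cohomology, $H^n_{dR}(X/K)$ and all the $H^n(\Xb,\bQl)$ have the same
dimension, which we call $b_n$.

The {\it monodromy filtration} of a nilpotent operator $N$ is the
unique finite increasing filtration $M_\bullet$ such that
$NM_r\subset M_{r-2}$ and $N^r\colon\Gr^M_r\to\Gr^M_{-r}$ is bijective
for $r\ge0$ ([De], 1.6.1). An {\it isogeny} of lattices is an
injection with finite cokernel.

\section{Totally degenerate reduction}

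The hypotheses are those of ([RX1], Definition 1).

\begin{definition}
The reduction is totally degenerate if $Y$ has a projective embedding,
with hyperplane class $\xi$, such that a)--c) hold for every $J$ and
$q$, and d) holds.
\begin{itemize}
\item[a)] $CH^q(\Yb_J)$ is finitely generated. If
$r=\dim Y_J-2q\ge0$ and $\alpha\ne0$ in $CH^q(\Yb_J)_\bQ$ satisfies
$\xi^{r+1}\alpha=0$, then $(-1)^q\deg(\xi^r\alpha^2)>0$.
\item[b)] For $\ell\ne p$, the group $H^{2q+1}(\Yb_J,\bZl)$ is
torsion, and the cycle map
$CH^q(\Yb_J)\otimes\bZl\to H^{2q}(\Yb_J,\bZl(q))$ is bijective modulo
torsion.
\item[c)] The group $H^{2q+1}_{\rm crys}(\Yb_J/W)$ is torsion, and the
cycle map $CH^q(\Yb_J)\otimes W(-q)\to H^{2q}_{\rm crys}(\Yb_J/W)$ is
bijective modulo torsion.
\item[d)] The sheaves $B\omega^a$ of exact forms in the logarithmic de
Rham complex of $\Yb$ satisfy $H^*(\Yb,B\omega^a)=0$ for all $a$.
\end{itemize}
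\end{definition}

We assume these conditions from now on. Every cycle is defined over a
finite extension of $F$, so by a) the group $G$ acts on the
$CH^q(\Yb_J)$ through a finite unramified quotient.

\begin{lemma}
If $r=\dim Y_J-2q\ge0$, then
$\xi^r\colon CH^q(\Yb_J)_\bQ\to CH^{q+r}(\Yb_J)_\bQ$ is bijective.
\end{lemma}

{\bf Proof}: A nonzero element of the kernel would violate a). The two
spaces have the same dimension by b) and Poincar\'e duality.
\hfill$\Box$

\section{The Chow complexes}

Put $A_m=CH^*(\Yb^{(m)})$ and $A=\bigoplus_{m\ge1}A_m$. Let
$\rho_r\colon\Yb^{(m+1)}\to\Yb^{(m)}$ be the map that forgets the
$r$-th index, and set
$$\theta=\sum_r(-1)^{r-1}\rho_r^*\colon A_m\to A_{m+1},\qquad
\delta=\sum_r(-1)^r\rho_{r*}\colon A_{m+1}\to A_m,$$
with $\delta=0$ on $A_1$. Using two variables $x$ and $y$, define
$$C=\bigoplus_{a,k\ge0}A_{a+k+1}\,\frac{x^a}{a!}\,y^k,\qquad
d=\theta y+\delta\partial_x,\qquad N=y\partial_x.$$
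We give the codimension $q$ part of the $(a,k)$ summand the degrees
$i=k-a$ and $j=q+a$. Then
$$C^i_j=\bigoplus_{k\ge\max\{0,i\}}CH^{i+j-k}(\Yb^{(2k-i+1)}),$$
and $d\colon C^i_j\to C^{i+1}_j$ and $N\colon C^i_j\to C^{i+2}_{j-1}$
are the differential and the monodromy operator of ([RX1], \S 3). They
commute with each other and with $G$.

\begin{lemma}
We have $d^2=0$.
\end{lemma}

{\bf Proof}: The alternating signs give $\theta^2=\delta^2=0$, so
$d^2=(\theta\delta+\delta\theta)y\partial_x$. It suffices to show that
$\theta\delta+\delta\theta$ vanishes on $CH^*(\Yb_J)$ for $|J|\ge2$.
The terms landing in another stratum cancel in pairs, since
restriction commutes with push-forward in a transversal square. The
remaining terms are the multiplications by $-c_1(\cO_\cX(Y_s))$, which
come from $\theta\delta$ if $s\in J$ and from $\delta\theta$ if
$s\notin J$. Their sum is zero because $\sum Y_s$ is the divisor of
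$\pi$. \hfill$\Box$

Let $T^i_j=H^i(C^\bullet_j)$. This is a finitely generated group on
which $G$ acts through a finite unramified quotient, and it is zero
for $j<0$.

\begin{proposition}
For $i\ge0$, the map
$N^i\colon T^{-i}_{j+i}\otimes\bQ\to T^i_j\otimes\bQ$ is bijective.
\end{proposition}

{\bf Proof}: Tensor everything with $\bQ$. Let $h$ act on
$CH^q(\Yb^{(m)})$ by $2q-\dim Y^{(m)}$. By Lemma 1 there is an
$\mathfrak{sl}_2$-triple $(\xi,h,\Lambda)$ on $A$. If $\alpha$ is
primitive of weight $-r$, the element
$w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of
$SL_2$ sends $\xi^s\alpha/s!$ to $(-1)^s\xi^{r-s}\alpha/(r-s)!$. So
the Lefschetz decomposition and a) show that
$$\langle\alpha,\beta\rangle=(-1)^q\deg(\alpha\cdot w\beta)$$
is a positive definite symmetric form on $CH^q(\Yb^{(m)})$. Give $A$
the orthogonal sum of these forms.

The projection formula reads
$\deg(\theta\alpha\cdot\beta)=-\deg(\alpha\cdot\delta\beta)$. Since
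$\theta$ preserves $q$ and $\delta$ raises it by one, the adjoints are
$\theta^*=-w^{-1}\delta w$ and $\delta^*=w^{-1}\theta w$. Now $\theta$
and $\delta$ commute with $\xi$ and raise $h$ by one. A nonzero
operator $f$ with these two properties is a highest weight vector of a
standard representation in $\mathrm{End}(A)$, so
$w^{-1}fw=[\Lambda,f]$. Thus
$$\theta^*=-[\Lambda,\delta],\qquad\delta^*=[\Lambda,\theta].$$

Make the monomials $x^ay^k$ orthogonal, of square length $a!\,k!$, so
that $x^*=\partial_x$ and $y^*=\partial_y$. On
$C\subset A\otimes\bQ[x,y]$ we then have $N^*=x\partial_y$ and
$d^*=\theta^*\partial_y+\delta^*x$, whence
$$[N,d^*]=-\theta^*\partial_x+\delta^*y=[\Lambda,d].$$
For $\Delta=dd^*+d^*d$ it follows that
$$[N,\Delta]=d[\Lambda,d]+[\Lambda,d]d=[\Lambda,d^2]=0,$$
and $[N^*,\Delta]=0$ by adjunction. Finally,
$[N,N^*]=y\partial_y-x\partial_x$ acts on $C^i_j$ by $i$. So
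$\ker\Delta$ is a representation of $\mathfrak{sl}_2$ with raising
operator $N$ and weight $i$, and $N^i$ maps its weight $-i$ part
bijectively onto its weight $i$ part. As the form is positive
definite, $\ker\Delta$ consists of cocycles and maps isomorphically
onto the cohomology of $C$. \hfill$\Box$

\section{Log-crystalline cohomology and Betti numbers}

Let $D^n_0=H^n(Y^\times/W(F)^\times)\otimes\bQ$ be the log-crystalline
cohomology of $Y$, and $D^n=L\otimes_{K_0}D^n_0$ that of $\Yb$. They
carry a Frobenius $\varphi$ and a monodromy operator $N$ with
$N\varphi=p\varphi N$. Their dimension is $b_n$, by the Hyodo--Kato
isomorphism ([HK], Theorem 5.1).

We use Mokrane's spectral sequence ([Mok], 3.23, as completed in
[Nak], Theorems 9.9 and 10.1 and \S 11):
\begin{equation}\label{ss}
E_1^{i,r}=\bigoplus_{k\ge\max\{0,i\}}
H^{r+2i-2k}_{\rm crys}(\Yb^{(2k-i+1)}/W)_\bQ(i-k)
\Longrightarrow D^{i+r}.
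\end{equation}
It is compatible with $\varphi$ and $G$. Its differential $d_1$ is
given by the formula of \S 3 for $d$, and the monodromy operator is
the abutment of a map of spectral sequences given on $E_1$ by the
formula for $N$. (Sign conventions vary in the literature. Here and in
\S 5, the summands of $E_1$ and the operator $N$ are normalized by
signs so that these formulas hold.) By c), the odd rows vanish and the
row $r=2j$ is the complex $C^\bullet_j\otimes L(-j)$.

\begin{proposition}
There is a canonical isomorphism
$$D^n=\bigoplus_jT^{n-2j}_j\otimes L(-j)$$
compatible with $\varphi$, $N$ and $G$. The step $M_rD^n$ of the
monodromy filtration is the sum of the terms with $2j-n\le r$.
\end{proposition}

{\bf Proof}: For a $\varphi$-module $V$ over $L$, put
$V^{(j)}=\ker(\varphi-p^j)$. On $L(-j')$ the map $\varphi-p^j$ is
bijective if $j'\ne j$, by a geometric series. If $j'=j$ it is
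surjective with kernel $\bQp$, since $\Fb$ is algebraically closed.
Consider the successive extensions of modules $L(-j')$, a class that
is stable under subquotients. On this class, the snake lemma and
induction show that $V\mapsto V^{(j)}$ is exact and that
$V=\bigoplus_jV^{(j)}\otimes_{\bQp}L(-j)$.

Apply this exact functor to (\ref{ss}). One row remains, and it is
$C^\bullet_j\otimes\bQp$. Hence
$(D^n)^{(j)}=T^{n-2j}_j\otimes\bQp$, compatibly with $N$ and $G$. The
last assertion follows from Proposition 1. \hfill$\Box$

\begin{corollary}
For every $n$ we have $b_n=\sum_j\mathrm{rank}\,T^{n-2j}_j$.
\end{corollary}

\section{The case $\ell\ne p$}

The spectral sequence of Rapoport and Zink ([RZ], Satz 2.10; see also
[Sa], \S 2) is
$$E_1^{i,r}=\bigoplus_{k\ge\max\{0,i\}}
H^{r+2i-2k}(\Yb^{(2k-i+1)},\bZl(i-k))\Longrightarrow
H^{i+r}(\Xb,\bZl).$$
It is $G$-equivariant, and $d_1$ is again given by the formula for
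$d$. After tensoring with $\bQl$, the monodromy operator
$H^n\to H^n(-1)$ is the abutment of a map given on $E_1$ by the
formula for $N$. Let $M_\bullet$ be the filtration on the abutment,
numbered so that $\Gr^M_{-i}H^n=E_\infty^{i,n-i}$.

\begin{proposition}
There are canonical isomorphisms
$$T^i_j\otimes\bQl(-j)\cong\Gr^M_{-i}H^{i+2j}(\Xb,\bQl)$$
compatible with $G$ and $N$, and the other graded quotients of
$H^*(\Xb,\bQl)$ vanish. For almost all $\ell$ these isomorphisms come
from isomorphisms of free $\bZl$-modules
$T^i_j\otimes\bZl(-j)\cong\Gr^M_{-i}H^{i+2j}(\Xb,\bZl)$.
\end{proposition}

{\bf Proof}: Tensor with $\bQl$. By b), the odd rows vanish and
$E_2^{i,2j}=T^i_j\otimes\bQl(-j)$. By Corollary 1, the terms of $E_2$
of total degree $n$ have total dimension $b_n$. So do their
subquotients in $E_\infty$. Hence $E_2=E_\infty$, which gives the
first assertion.

By Gabber's theorem [G], the $\bZl$-cohomology of a smooth projective
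variety over $\Fb$ is torsion free for almost all $\ell$. Discard the
exceptional primes for the $\Yb_J$, and the finitely many primes at
which $C$ or some $T^i_j$ has torsion. For the remaining $\ell$,
condition b) shows that integrally the odd rows vanish and
$E_2^{i,2j}=T^i_j\otimes\bZl(-j)$ is free. The differentials
$d_2,d_3,\dots$ vanish rationally, so in turn they all vanish.
\hfill$\Box$

\section{Frobenius eigenvectors and the Hodge filtration}

This section uses only condition d). Let $K'=KL$ be the completed
maximal unramified extension of $K$, with ring of integers $R'$ and
absolute ramification index $e$. Put $\cX'=\cX\otimes_RR'$, and let
$\omega^\bullet$ be the logarithmic de Rham complex of $\cX'$ over
$R'$. We regard its quotients $\omega^\bullet/\pi^m$ as complexes of
\'etale sheaves on $\Yb$.

\begin{lemma}
For all $a$ and $m$, the sheaf $B(\omega^a/\pi^m)$ of exact forms in
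$\omega^a/\pi^m$ has zero cohomology in every degree.
\end{lemma}

{\bf Proof}: The Cartier operator maps the closed forms in
$\omega^a/\pi$ onto $\omega^a/\pi$, with kernel $B\omega^a$ ([Ka2],
Theorem 4.12). Put $B_1=B\omega^a$, and let $B_{s+1}$ be the inverse
image of $B_s$ under this operator. Then $B_{s+1}/B_1\cong B_s$, so
every $B_s$ has zero cohomology by d). By induction on $m$, it is
enough to show that the kernel of the surjection
$$B(\omega^a/\pi^{m+1})\to B(\omega^a/\pi^m)$$
is $\pi^mB_s\cong B_s$, where $s=\lfloor m/e\rfloor+1$.

This is a local question, and locally $\cX'$ is \'etale over a ring
$$P=R'[z_0,\dots,z_r,z_{r+1}^{\pm1},\dots,z_k^{\pm1}]/
(z_0\cdots z_r-\pi).$$
We first compute over $P$. Let $U$ be the quotient of $\bZ^{k+1}$ by
the exponent vector of $z_0\cdots z_r$. Representing each $u\in U$ by
the vector with $\min(u_0,\dots,u_r)=0$, we get an $R'$-basis $(z^u)$
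of $P$. Moreover
$$\omega^a=P\otimes\textstyle\bigwedge^aU,\qquad
d(z^u\otimes\eta)=z^u\otimes(u\wedge\eta).$$
For $u\ne0$ write $u=p^{\nu(u)}u'$ with $u'\notin pU$. The exact forms
of exponent $u$ are $p^{\nu(u)}$ times the direct summand
$R'z^u\otimes(u'\wedge\bigwedge^{a-1}U)$. So our kernel is $\pi^m$
times
$$\bigoplus_{u\ne0,\ \nu(u)<s}\Fb z^u\otimes
\bigl(u'\wedge\textstyle\bigwedge^{a-1}U\bigr).$$
This sum is $B_s$, by induction on $s$, because the Cartier operator
sends $z^{pu}\otimes\eta$ to $z^u\otimes\eta$.

To pass to \'etale $P$-algebras, take a power $q\ge p^s$ of $p$ that
is divisible by $\pi^{m+1}$. The $z^{qu}$ span a subring $P'$ of
$P/\pi^{m+1}$ over which $d$ is linear. Modulo $\pi$ it is the subring
of $q$-th powers, so the inclusion is a universal homeomorphism on
spectra. Hence every \'etale algebra over $P/\pi^{m+1}$, with its de
Rham complex, arises by an \'etale base change from $P'$. Such a base
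change is flat and commutes with the Cartier operator. It therefore
commutes with the formation of both our kernel and $B_s$.
\hfill$\Box$

We recall how the Hyodo--Kato isomorphism
$$\rho_\pi\colon K'\otimes_LD^n\stackrel{\sim}{\longrightarrow}
H^n_{dR}(X_{K'}/K')=H^n(\cX',\omega^\bullet)\otimes\bQ$$
is defined ([HK], \S 5; [Tsu], \S 4.4). Let $S$ be the $p$-adically
completed divided power envelope of $W[z]\to R'$, $z\mapsto\pi$, with
the log structure given by $z$ and the Frobenius $z\mapsto z^p$. Let
$\cK_m$ be the complex of \'etale sheaves on $\Yb$ that computes the
log-crystalline cohomology of $\cX'/p$ over $S/p^m$. In the derived
category it has a Frobenius $\varphi$ and a specialization map
$\cK_m\to\omega^\bullet/p^m$ at $z=\pi$. Specialization at $z=0$ has a
$\varphi$-equivariant section
$$D^n\to\bQ\otimes\varprojlim_mH^n(\Yb,\cK_m),$$
and $\rho_\pi$ is this section followed by specialization at $z=\pi$.
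We use $\rho_\pi$ to identify $K'\otimes_LD^n$ with de Rham
cohomology, and write $\Fil^\bullet$ for its Hodge filtration.

\begin{proposition}
Let $j\ge0$. The $K'$-span of the eigenspaces $(D^n)^{(i)}$ with
$0\le i\le j$ meets $\Fil^{j+1}$ only in zero.
\end{proposition}

{\bf Proof}: For a complex $E$, let $\tau_{>j}E$ be the quotient
complex $E^{j+1}/dE^j\to E^{j+2}\to\cdots$. Consider the $K'$-linear
map
$$\lambda\colon H^n(\cX',\omega^\bullet)\otimes\bQ\longrightarrow
\bQ\otimes\varprojlim_mH^n(\Yb,\tau_{>j}(\omega^\bullet/p^m)).$$
We show that $\lambda$ is injective on $\Fil^{j+1}$ and zero on the
eigenspaces.

Let $\omega^{>j}$ be the subcomplex of forms of degree greater than
$j$. The map $\omega^{>j}/p^m\to\tau_{>j}(\omega^\bullet/p^m)$ is
surjective, and its kernel is $B(\omega^{j+1}/p^m)$ placed in degree
$j+1$. By Lemma 3 it is an isomorphism on hypercohomology. Since
$\cX'$ is proper,
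$H^n(\cX',\omega^{>j})=\varprojlim H^n(\Yb,\omega^{>j}/p^m)$. So
$\lambda$ is injective on the image of
$H^n(\cX',\omega^{>j})\otimes\bQ$, which is $\Fil^{j+1}$.

Now let $v\in D^n$ satisfy $\varphi v=p^iv$, with $0\le i\le j$. After
multiplication by a power of $p$, the class $\rho_\pi(v)$ is the
specialization of a system $v_m\in H^n(\Yb,\cK_m)$ with
$\varphi v_m=p^iv_m$. To get $\lambda(v)=0$, it suffices to show that
the kernel of $\varphi-p^i$ on $H^n(\Yb,\tau_{>j}\cK_m)$ is killed by
a power of $p$ independent of $m$.

Locally, $\cX'/p$ lifts to a formal scheme over $S$ that is \'etale
over $z_0\cdots z_r=z$, with the Frobenius that raises the coordinates
to the $p$-th power. There $\cK_m$ is the logarithmic de Rham complex
of the lift modulo $p^m$ ([Ka2], Theorem 6.4). On the $a$-forms of the
lift, which have no $p$-torsion, $\varphi$ is divisible by $p^a$. Thus
$\psi=\varphi/p^i$ is defined and commutes with $d$ in degrees
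$\ge j$, and it is divisible by $p$ in degrees $>j$. So $\psi$ acts on
$\tau_{>j}\cK_m$ with $\psi^m=0$, and
$$\varphi-p^i=p^i(\psi-1)$$
is locally $p^i$ times an automorphism of this complex. It follows
that the cohomology sheaves of the cone of $\varphi-p^i$ on
$\tau_{>j}\cK_m$ are killed by $p^i$. They vanish outside the degrees
$0,\dots,\dim X$. Hence $p^{i(\dim X+1)}$ kills the hypercohomology of
the cone, and with it the kernel in question. \hfill$\Box$

\section{The case $\ell=p$, and the main theorem}

Embed $B_{st}$ in $B_{dR}$ by means of $\pi$, and let $t$ be
Fontaine's period, so that $\bQp t=\bQp(1)$. It is a unit of $B_{st}$
and a uniformizer of $B_{dR}^+$, with $\varphi t=pt$ and $Nt=0$. Since
$B_{st}^{N=0}=B_{cris}$, we have ([Fo], Th\'eor\`eme 5.3.7)
\begin{equation}\label{fund}
B_{st}^{\varphi=1,\,N=0}\cap B_{dR}^+=\bQp.
\end{equation}
Put $H=H^n(\Xb,\bQp)$. Tsuji's theorem ([Tsu], Theorem 0.2) gives an
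isomorphism
\begin{equation}\label{cst}
B_{st}\otimes_{\bQp}H\cong B_{st}\otimes_{K_0}D^n_0
=B_{st}\otimes_LD^n
\end{equation}
that respects $G$, $\varphi$ and $N$, and respects the filtrations
after extension to $B_{dR}$. In particular the elements of $H$ are
fixed by $\varphi$, are killed by $N$, and lie in $\Fil^0$. Set
$$D_j=\bigoplus_{i\le j}T^{n-2i}_i\otimes L(-i)\subset D^n,\qquad
H_j=H\cap(B_{st}\otimes_LD_j).$$
The $H_j$ form a finite increasing $G$-stable filtration of $H$, with
$H_{-1}=0$.

\begin{proposition}
Projection to the $j$-th summand of $D^n$ induces an isomorphism of
$G$-modules
$$H_j/H_{j-1}\stackrel{\sim}{\longrightarrow}
T^{n-2j}_j\otimes\bQp t^{-j}=T^{n-2j}_j\otimes\bQp(-j).$$
\end{proposition}

{\bf Proof}: The projection embeds $H_j/H_{j-1}$ equivariantly in
$B_{st}\otimes T^{n-2j}_j$. Let $\gamma\in H_j$, and let $b\in B_{st}$
be a coordinate of its projection in a basis of
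$T^{n-2j}_j\otimes\bQ$. From $\varphi\gamma=\gamma$ we get
$\varphi b=p^{-j}b$. From $N\gamma=0$ and $ND_j\subset D_{j-1}$ we get
$Nb=0$. Since $\gamma$ lies in $\Fil^0$, we have
$$\gamma\in t^{-j}B_{dR}^+\otimes_LD^n+B_{dR}\otimes_{K'}\Fil^{j+1}.$$
By Proposition 4, there is a $K'$-linear projection of $K'\otimes D^n$
onto $K'\otimes D_j$ that kills $\Fil^{j+1}$. It fixes $\gamma$, so
$b\in t^{-j}B_{dR}^+$. Now (\ref{fund}) gives $t^jb\in\bQp$.

Thus the map in the statement is well defined and injective. As $j$
varies, the dimensions of the sources add up to $b_n$, and by
Corollary 1 so do those of the targets. Hence all these maps are
bijective. \hfill$\Box$

Define $M_rH=H_{\lfloor(n+r)/2\rfloor}$. For $r\ge-n$ let
$M_rH^n(\Xb,\bZp)$ be the inverse image of $M_rH$, and for $r<-n$ let
it be zero. We can now collect our results into the theorem of Raskind
and Xarles.

\begin{theorem}
Let $X$ have totally degenerate reduction, and let $\ell$ be any prime
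number. The $G$-stable filtration $M_\bullet$ on $H^*(\Xb,\bZl)$ has
the following properties.
\begin{itemize}
\item[(i)] There are canonical isomorphisms of $G$-modules
$$T^i_j\otimes\bQl(-j)\cong\Gr^M_{-i}H^{i+2j}(\Xb,\bQl),$$
and $\Gr^M_{-i}H^{i+2j+1}(\Xb,\bZl)$ is torsion. In particular, over a
finite unramified extension of $K$ that does not depend on $\ell$,
each $H^n(\Xb,\bQl)$ is a successive extension of sums of modules
$\bQl(-j)$.
\item[(ii)] There are canonical $G$-equivariant isogenies
$$(T^i_j/tors)\otimes\bZl(-j)\to
\bigl(\Gr^M_{-i}H^{i+2j}(\Xb,\bZl)\bigr)/tors,$$
and they are isomorphisms for almost all $\ell$.
\item[(iii)] Through (i), the operator $N$ of \S 3 gives maps
$\Gr^M_r\to\Gr^M_{r-2}(-1)$ on the graded quotients of
$H^n(\Xb,\bQl)$, and $N^r\colon\Gr^M_r\to\Gr^M_{-r}(-r)$ is bijective
for $r\ge0$.
\item[(iv)] If $\ell\ne p$, these maps are induced by the $\ell$-adic
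monodromy operator, and $M_\bullet\otimes\bQl$ is its monodromy
filtration. If $\ell=p$, the filtration and the maps correspond, under
the functors $D_{st}$ and $V_{st}$, to the monodromy filtration of
log-crystalline cohomology and to the maps induced by its monodromy
operator.
\end{itemize}
\end{theorem}

{\bf Proof}: Part (i) follows from Propositions 3 and 5, since $G$
acts on the $T^i_j$ through a finite unramified quotient. The two
sides of (ii) are $G$-stable lattices in the two sides of (i). The
isogeny is $\ell^c$ times the isomorphism of (i), where $c\ge0$ is the
least integer for which this carries the first lattice into the
second. By Proposition 3, for almost all $\ell$ we have $c=0$ and the
map is bijective. Part (iii) is Proposition 1. With Proposition 3 it
gives (iv) for $\ell\ne p$.

Let $\ell=p$. The map $B_{st}\otimes H_j\to B_{st}\otimes_LD_j$ is
bijective on graded quotients, by Proposition 5 and because $t$ is a
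unit. So it is bijective. By Proposition 2, this says that (\ref{cst})
identifies $B_{st}\otimes M_rH$ with $B_{st}\otimes_{K_0}M_rD^n_0$.
Hence $D_{st}(M_rH)=M_rD^n_0$ and $V_{st}(M_rD^n_0)=M_rH$. By
Proposition 2 again, the monodromy operator of $D^n$ acts on the
graded quotients $B_{st}\otimes T^{n-2j}_j$ as $1\otimes N$, and this
restricts on $T^{n-2j}_j\otimes\bQp t^{-j}$ to the map of (iii).
\hfill$\Box$

It remains to match our description of the $p$-adic filtration with
the one in ([RX1], Theorem 3). Let $F^\bullet$ be the filtration of
$H$ given by the vanishing cycles spectral sequence. Hyodo's theorem
([H]; [I], Th\'eor\`eme 2.5 and Corollaire 2.7) says that under d) the
inertia group acts on $\Gr_F^{n-j}H$ through $\chi^{-j}$, where $\chi$
is the cyclotomic character.

\begin{corollary}
We have $H_j=F^{n-j}H$, that is, $M_rH=F^{\lceil(n-r)/2\rceil}H$.
\end{corollary}

{\bf Proof}: The composition factors of $H_j$ and of $F^{n-j}H$ under
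inertia are characters $\chi^{-i}$ with $i\le j$. Those of $H/H_j$ and
of $H/F^{n-j}H$ have $i>j$. As $\chi$ has infinite order on inertia,
the maps $H_j\to H/F^{n-j}H$ and $F^{n-j}H\to H/H_j$ are zero.
\hfill$\Box$

\bigskip
\centerline{\bf References}

\begin{itemize}
\item[{\bf [BGS]}] S. Bloch, H. Gillet and C. Soul\'e, Algebraic
cycles on degenerate fibers, in {\it Arithmetic Geometry (Cortona,
1994)}, 45--69.
\item[{\bf [BK]}] S. Bloch and K. Kato, $p$-adic \'etale cohomology,
Publ. Math. I.H.E.S. 63 (1986), 107--152.
\item[{\bf [Con]}] C. Consani, Double complexes and Euler $L$-factors,
Compositio Math. 111 (1998), 323--358.
\item[{\bf [De]}] P. Deligne, La conjecture de Weil II, Publ. Math.
I.H.E.S. 52 (1980), 137--252.
\item[{\bf [Fo]}] J.-M. Fontaine, Le corps des p\'eriodes $p$-adiques,
Ast\'erisque 223 (1994), 59--111.
\item[{\bf [G]}] O. Gabber, Sur la torsion dans la cohomologie
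$\ell$-adique d'une vari\'et\'e, C. R. Acad. Sci. Paris 297 (1983),
179--182.
\item[{\bf [GL]}] O. Gregory and C. Liedtke, $p$-adic Tate conjectures
and abeloid varieties, arXiv:1903.05630.
\item[{\bf [GN]}] F. Guill\'en and V. Navarro Aznar, Sur le
th\'eor\`eme local des cycles invariants, Duke Math. J. 61 (1990),
133--155.
\item[{\bf [H]}] O. Hyodo, A note on $p$-adic \'etale cohomology in
the semi-stable reduction case, Invent. Math. 91 (1988), 543--557.
\item[{\bf [HK]}] O. Hyodo and K. Kato, Semi-stable reduction and
crystalline cohomology with logarithmic poles, Ast\'erisque 223
(1994), 221--268.
\item[{\bf [I]}] L. Illusie, R\'eduction semi-stable ordinaire,
cohomologie \'etale $p$-adique et cohomologie de de Rham, d'apr\`es
Bloch--Kato et Hyodo, Ast\'erisque 223 (1994), 209--220.
\item[{\bf [IR]}] L. Illusie and M. Raynaud, Les suites spectrales
associ\'ees au complexe de de Rham--Witt, Publ. Math. I.H.E.S. 57
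(1983), 73--212.
\item[{\bf [It]}] T. Ito, Weight-monodromy conjecture for $p$-adically
uniformized varieties, Invent. Math. 159 (2005), 607--656.
\item[{\bf [Ka1]}] K. Kato, On $p$-adic vanishing cycles (application
of ideas of Fontaine--Messing), Adv. Stud. Pure Math. 10 (1987),
207--251.
\item[{\bf [Ka2]}] K. Kato, Logarithmic structures of
Fontaine--Illusie, in {\it Algebraic Analysis, Geometry, and Number
Theory}, Johns Hopkins Univ. Press, 1989, 191--224.
\item[{\bf [Mok]}] A. Mokrane, La suite spectrale des poids en
cohomologie de Hyodo--Kato, Duke Math. J. 72 (1993), 301--337.
\item[{\bf [Na]}] C. Nakayama, Degeneration of $\ell$-adic weight
spectral sequences, Amer. J. Math. 122 (2000), 721--733.
\item[{\bf [Nak]}] Y. Nakkajima, $p$-adic weight spectral sequences of
log varieties, J. Math. Sci. Univ. Tokyo 12 (2005), 513--661.
\item[{\bf [P]}] B. Perrin-Riou, Repr\'esentations $p$-adiques
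ordinaires, Ast\'erisque 223 (1994), 185--208.
\item[{\bf [RZ]}] M. Rapoport and Th. Zink, \"Uber die lokale
Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und
verschwindende Zyklen in ungleicher Charakteristik, Invent. Math. 68
(1982), 21--101.
\item[{\bf [RX1]}] W. Raskind and X. Xarles, On the \'etale cohomology
of algebraic varieties with totally degenerate reduction over $p$-adic
fields, arXiv:math/0306123.
\item[{\bf [RX2]}] W. Raskind and X. Xarles, On $p$-adic intermediate
Jacobians, arXiv:math/0601401.
\item[{\bf [Sa]}] T. Saito, Weight spectral sequences and independence
of $\ell$, J. Inst. Math. Jussieu 2 (2003), 583--634.
\item[{\bf [Tsu]}] T. Tsuji, $p$-adic \'etale cohomology and
crystalline cohomology in the semi-stable reduction case, Invent.
Math. 137 (1999), 233--411.
\end{itemize}

\end{document}
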